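\documentclass[10pt]{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\H{\mathcal H}
\def\K{\mathcal K}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\dom{\mathcal D}
\def\<{\langle}
\def\>{\rangle}
\def\lone{\mathsf L^1}
\def\ltwo{\mathsf L^2}
\def\e{\mathrm e}
\def\de{\mathrm d}
\def\as{\mathrm{as}}
\def\ew{\tau_{\mathrm{EW}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Time delay without energy cutoff in quantum waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
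\maketitle

\begin{abstract}
We prove that the symmetrized time delay in a straight waveguide exists and equals the Eisenbud-Wigner time delay without any cutoff in energy, provided that the potential decays as $|x|^{-\kappa}$, $\kappa>2$. The energy support of the state may be unbounded and may contain thresholds and embedded eigenvalues. In particular, the formula holds for every Schwartz state with finite free sojourn time. The exponent is optimal: for $\kappa=2$ the time delay of such a state can be infinite. For states with too much weight at zero momentum we find an explicit correction to the formula. The main step is a polynomial bound on the total variation of the $S$-matrix.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the Eisenbud-Wigner formula for wave packets which are not cut off in energy. A waveguide has infinitely many thresholds, and a packet localized in space typically meets all of them. Our aim is to prove the formula for such packets and to find the decay of the potential that this requires.

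Let $\Omega:=\Sigma\times\R$, with $\Sigma\subset\R^{d-1}$ bounded, open and connected, $d\geq2$, and write $(x',x)$ for the points of $\Omega$. In $\H:=\ltwo(\Omega)$ we consider the Dirichlet Laplacian $H_0$ and a short-range perturbation $H=H_0+V$, with wave operators $W^\pm$ and scattering operator $S=(W^+)^*W^-$. Let $F_r$ be the multiplication by the characteristic function of $\{|x|\leq r\}$. The free and full sojourn times of $\varphi\in\H$ are
\[
T^0_r(\varphi):=\int_\R\|F_r\e^{-itH_0}\varphi\|^2\,\de t,\qquad
T_r(\varphi):=\int_\R\|F_r\e^{-itH}W^-\varphi\|^2\,\de t .
\]
Scattering may change the longitudinal speed. Following \cite{Smith,Martin}, one therefore uses the symmetrized time delay
\[
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T_r^0(\varphi)+T^0_r(S\varphi)\big].
\]
In the spectral representation of $H_0$, the Eisenbud-Wigner formula reads
\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(\varphi)=\<\varphi,\ew\varphi\>:=\int\<\varphi(\lambda),\ew(\lambda)\varphi(\lambda)\>\,\de\lambda,
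\qquad\ew(\lambda):=-iS(\lambda)^*S'(\lambda).
\end{equation}

Tiedra de Aldecoa \cite{Tiedra} proved (\ref{EW}) for potentials decaying as $|x|^{-\kappa}$, $\kappa>4$, and for states $\varphi(\cdot)$ of class $C^3$ with compact support away from the thresholds and the eigenvalues. He expected that $\kappa>2$ would suffice for a suitable set of states, as it does in Euclidean space \cite{ACS}; see \cite{MSA} for a class of Euclidean potentials with slower decay. The formula was later obtained for step potentials \cite{AJ}, for abstract scattering systems \cite{RT12}, and on manifolds with cylindrical \cite{MS} or asymptotically cylindrical \cite{RT13} ends. To our knowledge, the existing results for waveguides and cylindrical ends all concern states with bounded energy support which does not cross a threshold. For compactly supported $V$, resolvent expansions give the limits of $S(\lambda)$ at thresholds and embedded eigenvalues \cite{RT16}. That work does not treat sojourn times or uniformity at high energy.

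We need some notation to state our results. Let $L$ be the Dirichlet Laplacian of $\Sigma$, with eigenvalues $0<\nu_1<\nu_2\leq\dots$ and real orthonormal eigenfunctions $e_\alpha$. The set of thresholds is $\T:=\{\nu_\alpha\}$, and $\Pi_\nu$ is the eigenprojection of $L$ for $\nu\in\T$. Functions on $\Omega$ are regarded as $\ltwo(\Sigma)$-valued functions of $x$, and $|\cdot|$ is the norm of $\ltwo(\Sigma)$ or of $\ltwo(\Sigma)\oplus\ltwo(\Sigma)$. The longitudinal position and momentum are $Q$ and $P$, so that $H_0=L+P^2$. We put $\<x\>:=(1+x^2)^{1/2}$ and denote by $\H_s$ the space with norm $\|f\|_s:=\|\<Q\>^sf\|$. Scalar products are antilinear in the first argument. We write $\dom(A)$ and $E^A(\cdot)$ for the domain and the spectral measure of a selfadjoint operator $A$.

For $\lambda\in(\nu_1,\infty)\setminus\T$, let $\Pi:=E^L((-\infty,\lambda))$ be the projection onto the open channels, $\Pi^\perp:=1-\Pi$ and $k_\alpha:=\sqrt{\lambda-\nu_\alpha}$. The fibre of $H_0$ at $\lambda$ is $\H(\lambda):=\Pi\ltwo(\Sigma)\oplus\Pi\ltwo(\Sigma)$. A state $\varphi=\sum_\alpha e_\alpha\otimes\varphi_\alpha$ is represented by
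\[
\varphi(\lambda)=\big(\varphi(\lambda)^-,\varphi(\lambda)^+\big),\qquad
\varphi(\lambda)^\pm:=\sum_{\nu_\alpha<\lambda}(2k_\alpha)^{-1/2}\,\widehat\varphi_\alpha(\pm k_\alpha)\,e_\alpha .
\]
In this representation $|P|$ acts as $K:=(\lambda-L)^{1/2}$, and the reflection $x\mapsto-x$ acts as the exchange $\sigma$ of the two components. Finally, $\Lambda:=(\nu_1,\infty)\setminus(\T\cup\sigma_{\rm p}(H))$.

\begin{Assumption}\label{assumption}
$V$ is a real measurable function on $\Omega$, and there are $\kappa>1$ and $C>0$ such that
$\int_n^{n+1}|V(x',x)|^2\,\de x\leq C\<n\>^{-2\kappa}$ for all $n\in\mathbb Z$ and almost all $x'\in\Sigma$.
\end{Assumption}

This is the class of potentials of \cite{Tiedra} (see Section \ref{preliminaries}). It contains all $V$ with $|V|\leq C\<x\>^{-\kappa}$.

\begin{Definition}
$\mathscr E_N$ is the set of $\varphi\in\dom(P^{-1})$ such that $\lambda^N|\varphi(\lambda)|$ is essentially bounded. $\mathscr S(\Omega)$ is the set of $\varphi\in\H$ such that $L^jQ^lP^m\varphi\in\H$ for all integers $j,l,m\geq0$.
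\end{Definition}

Our main theorem makes no hypothesis on threshold resonances, on embedded eigenvalues or on the spacing of the thresholds. It requires neither smoothness of $\varphi(\cdot)$ nor spatial decay of $\varphi$.

\begin{Theorem}\label{main}
Let $V$ satisfy Assumption \ref{assumption} with $\kappa>2$. There exist $N=N(d,\kappa)>0$ and a locally bounded function $w:\Lambda\to[1,\infty)$, with $\int_{\nu_1}^Ew(\lambda)\,\de\lambda\leq CE^N$ for all $E>\nu_1$, such that:
\begin{enumerate}
\item[(a)] $S(\cdot)$ is continuously differentiable on $\Lambda$, and $\|S'(\lambda)\|+\|[K^{-2},S(\lambda)]\|\leq w(\lambda)$.
\item[(b)] If $\varphi\in\dom(P^{-1})$ and $\int w(\lambda)|\varphi(\lambda)|^2\,\de\lambda<\infty$, then $S\varphi\in\dom(P^{-1})$, the three sojourn times in $\tau_r(\varphi)$ are finite for each $r>0$, and (\ref{EW}) holds with an absolutely convergent integral.
\end{enumerate}
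In particular, (\ref{EW}) holds for all $\varphi\in\mathscr E_N$, and for all $\varphi\in\H$ with compact energy support in $\Lambda$.
\end{Theorem}

The dense set $\mathscr E_N$ is the same for all potentials with a given $\kappa$. For Schwartz states, and thus for those in $C_0^\infty(\Omega)$, the formula holds whenever the time delay is defined:

\begin{Corollary}\label{Schwartz}
Let $V$ satisfy Assumption \ref{assumption} with $\kappa>2$, and let $\varphi\in\mathscr S(\Omega)$. If $\int_\R\varphi(\cdot,x)\,\de x\neq0$, then $T_r^0(\varphi)=\infty$ for all $r>0$. Otherwise $\tau_r(\varphi)$ exists for all $r>0$ and (\ref{EW}) holds.
\end{Corollary}

The next two theorems show that the conditions $\kappa>2$ and $\varphi\in\dom(P^{-1})$ are both optimal in the scale of powers.

\begin{Theorem}\label{counterexample}
For every $\Sigma$ there exist a real potential with $|V|\leq C\<x\>^{-2}$ and a state $\varphi=e_1\otimes\varphi_1$ with $\widehat\varphi_1\in C_0^\infty(\R\setminus\{0\})$, such that $\tau_r(\varphi)$ exists for all $r>0$ and $\tau_r(\varphi)\geq c\log r$ for some $c>0$ and all large $r$.
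\end{Theorem}

\begin{Theorem}\label{anomaly}
Let $V$ satisfy Assumption \ref{assumption} with $\kappa>2$. Suppose that $\lambda\mapsto\varphi(\lambda)\in\ltwo(\Sigma)\oplus\ltwo(\Sigma)$ has bounded support and bounded variation. Then the limits $b_\nu:=\lim_{\lambda\searrow\nu}\Pi_\nu[S(\lambda)-1]\varphi(\lambda)$, $\nu\in\T$, exist, $\tau_r(\varphi)$ exists for all $r>0$, and
\[
\lim_{r\to\infty}\tau_r(\varphi)=\<\varphi,\ew\varphi\>-\frac\pi4\sum_{\nu\in\T}\<b_\nu,\sigma b_\nu\>.
\]
\end{Theorem}

\begin{Remark}
(a) Take for $V$ the characteristic function of $\{|x|\leq1\}$, so that $S(\nu_1+0)=-\sigma$. Let $\varphi(\lambda)=(0,e_1)$ on $(\nu_1,\nu_2)$ and $\varphi(\lambda)=0$ elsewhere. Then $\varphi\in\dom(|P|^{-s})$ for all $s<1$, and the correction equals $-\pi/2$. It is produced by the interference terms whose role in the one-dimensional Levinson theorem was pointed out in \cite{Sassoli}.

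(b) The divergence in Theorem \ref{counterexample} is a threshold effect. We make no claim, when $1<\kappa\leq2$, about states which avoid the thresholds. We have not tried to optimize $N$.
\end{Remark}

In Section \ref{stationary} we express the time delay at fixed energy through Smith's lifetime matrix $D(\lambda)$. In Section \ref{existence} we show that $D(\lambda)$ is positive up to an integrable error, in the spirit of Wigner's causality bound \cite{Wigner}, and we bound its integral by trace estimates. The $S$-matrix then solves a Riccati equation which is singular at thresholds but has an integrable source. A bound on the length of the trajectories of this equation leads to Theorems \ref{main} and \ref{anomaly}. Theorem \ref{counterexample} is proved in Section \ref{inverse square}, and two auxiliary lemmas are proved in the appendix.

\section{Stationary description of time delay in waveguides}\label{stationary}

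\subsection{Preliminaries}\label{preliminaries}

In this subsection $V$ satisfies Assumption \ref{assumption} with any $\kappa>1$. On a unit interval one has $\sup|h|^2\leq\|h\|^2+2\|h\|\|h'\|$. Applying this on $[n,n+1]$ for fixed $x'$, and then using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{V bound}
\|Vf\|^2_{\kappa+(s+t)/2}\leq C\|f\|_s\big(\|f\|_t+\|f'\|_t\big),\qquad s,t\in\R .
\end{equation}
Here and below $f'$ is the $x$-derivative taken separately on the two half-lines, so $f$ may jump at $x=0$. Since $\<Q\>^{-1}$ is $H_0$-compact, so is $V$. Moreover $\<Q\>^\kappa V\<P\>^{-2}$ is bounded. These two properties form the hypothesis of \cite{Tiedra}. Conversely, the second one implies Assumption \ref{assumption}, as one sees by testing on products $g(x')h(x-n)$.

For $a=(a^-,a^+)\in\H(\lambda)$ put
$(\Psi_0(\lambda)a)(x):=(4\pi K)^{-1/2}(\e^{-iKx}a^-+\e^{iKx}a^+)$.
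We use the following results of stationary scattering theory (see \cite[Sec.~3.1]{Tiedra} and \cite{Kuroda}).

\begin{itemize}
\item $H$ is selfadjoint on $\dom(H_0)$ and has no singular continuous spectrum. Its eigenvalues outside $\T$ have finite multiplicity and no accumulation point outside $\T$. The wave operators exist and are complete.
\item For $s>1/2$, the operators $(H-\lambda-i0)^{-1}:\H_s\to\H_{-s}$ exist and are norm continuous in $\lambda\in\Lambda$.
\item Let $\Psi(\lambda):=[1-(H-\lambda-i0)^{-1}V]\Psi_0(\lambda)$. Then $((W^-)^*g)(\lambda)=\Psi(\lambda)^*g$ for $g\in\H_s$, $s>1/2$, and
\begin{equation}\label{LS}
\Psi(\lambda)=\Psi_0(\lambda)-(H_0-\lambda-i0)^{-1}V\Psi(\lambda),\qquad S(\lambda)=1-2\pi i\,\Psi_0(\lambda)^*V\Psi(\lambda).
\end{equation}
\end{itemize}

The function $\psi=\Psi(\lambda)a$ satisfies $\psi=(\lambda+i)(H+i)^{-1}\psi$. Commuting the weight with the resolvent shows that $\<Q\>^{-s}\psi\in\dom(H_0)$ for $s>1/2$. By (\ref{V bound}), $V\psi$ belongs to $\H_t$ for each $t<\kappa-1/2$, and it depends continuously on $\lambda\in\Lambda$ in that space.

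Apply Plancherel's theorem to $t\mapsto\<g,\e^{-itH}W^-\varphi\>$ and sum over $g$ in an orthonormal basis of $F_r\H$. This gives, for all $\varphi\in\H$, the identities in $[0,\infty]$
\begin{equation}\label{sojourn}
T_r(\varphi)=2\pi\int\|F_r\Psi(\lambda)\varphi(\lambda)\|^2\,\de\lambda,\qquad
T^0_r(\varphi)=2\pi\int\|F_r\Psi_0(\lambda)\varphi(\lambda)\|^2\,\de\lambda .
\end{equation}
Let $\{\psi_j\}$ be an orthonormal basis of eigenfunctions of the pure point subspace of $H$, with eigenvalues $\lambda_j$. Let $B$ be either $F_r$ or an orthogonal projection onto a finite-dimensional subspace of $\H_1$. Summing over a basis of $B\H$ we obtain, for bounded Borel $f\geq0$,
\begin{equation}\label{local trace}
\Tr Bf(H)B=\int_\Lambda f(\lambda)\|B\Psi(\lambda)\|_{\rm HS}^2\,\de\lambda+\sum_jf(\lambda_j)\|B\psi_j\|^2 .
\end{equation}

It is convenient to treat scattering states and eigenfunctions together. Put $U(\lambda):=\sigma S(\lambda)$. A \emph{wave of energy $\lambda\in(\nu_1,\infty)\setminus\T$ and amplitude $a$} is a function $\psi$ of one of two kinds. Either $\lambda\in\Lambda$ and $\psi=\Psi(\lambda)a$, in which case we set
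\begin{equation}\label{as}
\big(\psi^\as(\rho),\psi^\as(-\rho)\big):=(4\pi K)^{-1/2}\big(\e^{-iK\rho}a+\e^{iK\rho}Ua\big),\qquad\rho>0;
\end{equation}
or $\psi\in\ker(H-\lambda)$, in which case we set $a:=0$ and $\psi^\as:=0$. In both cases $u:=\psi-\psi^\as$ satisfies
\begin{equation}\label{u}
\Pi u(\pm\rho)=\int_\rho^\infty\frac{\sin K(y-\rho)}K\,\Pi(V\psi)(\pm y)\,\de y,\qquad
\Pi^\perp u=\Pi^\perp\psi=-(H_0-\lambda)^{-1}\Pi^\perp V\psi .
\end{equation}
For $\psi=\Psi(\lambda)a$ this follows from (\ref{LS}), because the free resolvent has kernel $\frac i2K^{-1}\e^{iK|x-y|}$ in the open channels. For an eigenfunction, the two sides of the first identity differ by a solution of $h''+K^2h=0$ which tends to zero at infinity, and so they agree.

\subsection{Time delay at fixed energy}

For $\lambda\in\Lambda$ define selfadjoint matrices $\tau_r(\lambda)$ and $D_r(\lambda)$ in $\H(\lambda)$ by
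\begin{align}
\<a,\tau_r(\lambda)a\>&:=2\pi\|F_r\psi\|^2-\pi\|F_r\Psi_0a\|^2-\pi\|F_r\Psi_0Sa\|^2,\label{density}\\
\<a,D_r(\lambda)a\>&:=2\pi\big(\|F_r\psi\|^2-\|F_r\psi^\as\|^2\big)=2\pi\|F_ru\|^2+4\pi\re\<\psi^\as,F_ru\>,\label{Dr}
\end{align}
where $\psi=\Psi(\lambda)a$. By (\ref{sojourn}), $\tau_r(\varphi)=\int\<\varphi(\lambda),\tau_r(\lambda)\varphi(\lambda)\>\,\de\lambda$ whenever the three sojourn times are finite.

\begin{Lemma}\label{on shell}
For $\lambda\in\Lambda$ and $a\in\H(\lambda)$,
\[
\<a,\tau_ra\>=\<a,D_ra\>-\tfrac12\im\big\<a,K^{-2}(1-\cos2Kr)Ua\big\>-\tfrac14\big\<(S-1)a,\sigma K^{-2}\sin(2Kr)(S-1)a\big\>.
\]
\end{Lemma}

\begin{proof}
Integrating the square of (\ref{as}) gives
\begin{equation}\label{norm as}
2\pi\|F_r\psi^\as\|^2=\tfrac r2\big(\<a,K^{-1}a\>+\<Sa,K^{-1}Sa\>\big)+\tfrac12\im\big\<a,K^{-2}(\e^{2iKr}-1)Ua\big\>.
\end{equation}
The case $S=1$ reads
\begin{equation}\label{norm free}
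2\pi\|F_r\Psi_0a\|^2=r\<a,K^{-1}a\>+\tfrac12\big\<a,\sigma K^{-2}\sin(2Kr)a\big\>.
\end{equation}
When these are inserted in (\ref{density}), the terms linear in $r$ cancel and the three terms containing $\sin2Kr$ combine as stated.
\end{proof}

From here to the end of Section \ref{existence} we assume $\kappa>2$, and we fix $\delta\in(0,1/2)$ with $2+2\delta<\kappa$. Then $V\psi\in\H_{3/2+\delta}$ for every wave. By (\ref{u}), $\Pi u$ and $\Pi u'$ are bounded and integrable, and $\Pi^\perp u\in\dom(H_0)$. In particular $u,u'\in\H$, and both tend to zero at infinity. For $\psi=\Psi(\lambda)a$, the functions $u\in\H$ and $\Pi u\in\lone$ depend continuously on $\lambda\in\Lambda$. Hence the limit
\[
D(\lambda):=\lim_{r\to\infty}D_r(\lambda)
\]
exists. The following identity, and its derivation from Green's formula, go back to Smith \cite{Smith}.

\begin{Proposition}\label{Smith formula}
$S(\cdot)$ is continuously differentiable on $\Lambda$, and
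\begin{equation}\label{Smith}
D=\ew-\tfrac i4\big(K^{-2}U-U^*K^{-2}\big),\qquad\text{that is,}\qquad U'=iUD+\tfrac14\big(K^{-2}-UK^{-2}U\big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\psi=\Psi(\lambda)a$ and $b=Ua$. A tilde denotes the same objects for an amplitude $\tilde a$ and the energy $\tilde\lambda=\lambda-h$, with $h$ small. Apply Green's formula to $\tilde\psi,\psi$ on $[-r,r]$, and to $\tilde\psi^\as,\psi^\as$ on $[-r,0]$ and $[0,r]$. Subtract the results and let $r\to\infty$. The boundary terms at $\pm r$ cancel in the limit. With $\Theta:=(K\tilde K^{-1})^{1/2}$, we are left with
\[
2\pi h\int_\R\big(\<\tilde\psi,\psi\>-\<\tilde\psi^\as,\psi^\as\>\big)\,\de x
=-\tfrac i2\big[\<\tilde b-\tilde a,\Theta^{-1}(a+b)\>+\<\tilde a+\tilde b,\Theta(b-a)\>\big].
\]
By the continuity just noted, the left side is $h\<\tilde a,Da\>+o(h)$. Since $U$ is continuous and $\Theta=1+\frac h4K^{-2}+O(h^2)$, the right side is
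\[
-i\<\tilde a,\tilde U^*(U-\tilde U)a\>-\tfrac{ih}4\<\tilde a,(K^{-2}U-U^*K^{-2})a\>+o(h).
\]
Thus $U$ is differentiable, and (\ref{Smith}) holds because $U^*U'=S^*S'$. The derivative is continuous because $D$ is.
\end{proof}

\section{Time delay in waveguides: thresholds and high energies}\label{existence}

Let $I=(\nu_-,\nu_+)$ be the interval between two consecutive distinct thresholds. We write $A\lesssim B$ if $A\leq C\nu_+^NB$, where $N$ depends only on $d$ and $\kappa$, and $C$ does not depend on $I$ or on the wave considered. Comparing $\Sigma$ with cubes gives
\begin{equation}\label{Weyl}
c\,\alpha^{2/(d-1)}\leq\nu_\alpha\leq C\alpha^{2/(d-1)},
\end{equation}
so the number of $\nu_\alpha\leq\nu_++1$ is $\lesssim1$. For $\lambda\in I$ let $k:=\sqrt{\lambda-\nu_-}$, the smallest eigenvalue of $K$.

\subsection{Integrability of the lifetime matrix}

For a wave of energy $\lambda\in I$ and amplitude $a$ we put $\eta:=k^{-1+\delta/2}|a|$. Note that $k^{-1/2}|a|\lesssim k^{-1+\delta}|a|\lesssim\eta$ and $\int_Ik^{-2+\delta}\,\de\lambda\lesssim1$.

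\begin{Lemma}\label{pointwise}
\begin{enumerate}
\item[(a)] Every wave of energy $\lambda\in I$ satisfies $\int_\R|\<\psi^\as(x),u(x)\>|\,\de x\lesssim\eta\,(\eta+\|u\|)$.
\item[(b)] Let $\theta\in(0,1)$ and $I_\theta:=(\nu_-,\nu_-+\theta|I|]$. There are a number $R\lesssim1$ and an orthogonal projection $B$ of rank $\lesssim1$, with range in $\H_1$, such that every wave of energy $\lambda\in I_\theta$ satisfies
\[
\|u\|\lesssim\|B\psi\|+\|F_R\psi\|+\eta .
\]
Here the constants $C$ may depend on $\theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We first estimate the two terms of $V\psi=V\psi^\as+Vu$. Since $|\psi^\as|+|(\psi^\as)'|\lesssim k^{-1/2}|a|$, the inequality (\ref{V bound}) gives
\begin{equation}\label{V as}
\|V\psi^\as\|_{3/2+\delta}\lesssim k^{-1/2}|a| .
\end{equation}
By (\ref{u}) we have $\|\Pi^\perp u'\|^2\leq\|u\|\|V\psi\|$, and $\Pi u''=-K^2\Pi u+\Pi V\psi$ on each half-line. On a half-line $\|h'\|\leq C(\|h\|+\|h''\|)$. Therefore
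\[
\|u'\|\lesssim\|u\|+\|V\psi\|\lesssim\|u\|+\eta+\|u\|^{1/2}\|u'\|^{1/2},
\]
whence $\|u'\|\lesssim\|u\|+\eta$. Now (\ref{V bound}) with $s=-2\delta$, $t=0$ yields
\begin{equation}\label{Vu1}
\|Vu\|_{2+\delta}\lesssim\|u\|_{-2\delta}^{1/2}\,(\|u\|+\eta)^{1/2}\leq\|u\|+\eta .
\end{equation}
For $R\geq1$, the middle term is at most $R^\delta\|u\|_{-2\delta}+R^{-\delta}(\|u\|+\eta)$. Moreover
$\|u\|_{-2\delta}\leq\|F_R\psi\|+CR^{1/2}k^{-1/2}|a|+R^{-2\delta}\|u\|$. Hence, uniformly in $R\geq1$,
\begin{equation}\label{Vu2}
\|Vu\|_{2+\delta}\lesssim R^{-\delta}\|u\|+R\,(\|F_R\psi\|+\eta).
\end{equation}

(ii) Let $\omega(y):=|y|^{1/2}\min(|y|,1/k)$. Then $\omega(y)\leq|y|^{3/2}$ and, by scaling, $\||y|^{-s}\omega\|_{\ltwo}=C_sk^{s-2}$ for $1<s<2$. The kernel in (\ref{u}) has norm at most $\min(y,1/k)$. Using the Minkowski and Cauchy-Schwarz inequalities and (\ref{V as}), we find
\begin{align}
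\|\Pi u\|&\leq\int\omega\,|V\psi|\,\de y\lesssim k^{-1+\delta}|a|+\|Vu\|_{2+\delta},\label{open}\\
\|\Pi u\|_{\lone}&\leq\int|y|^{1/2}\omega\,|V\psi|\,\de y\lesssim k^{-3/2+\delta}|a|+k^{-1/2+\delta}\|Vu\|_{2+\delta}.\nonumber
\end{align}
Multiplying the second line by $\sup|\psi^\as|\leq k^{-1/2}|a|$ and using (\ref{Vu1}) proves (a).

(iii) For (b) it remains to estimate the closed channels. By (\ref{u}), the part of $u$ in the channels with $\nu_\beta>\nu_++1$ has norm at most $\|V\psi\|\lesssim\eta+\|Vu\|_{2+\delta}$.

Let $\nu_+\leq\nu_\beta\leq\nu_++1$, $\mu:=\sqrt{\nu_\beta-\lambda}$ and $\mu_\beta:=\sqrt{\nu_\beta-\nu_-}$. For $\lambda\in I_\theta$ one has $\sqrt{1-\theta}\,\mu_\beta\leq\mu\leq\mu_\beta$ and $k\leq\mu_\beta$. The function $h(\rho):=\<e_\beta,\psi(\pm\rho)\>$ is in $\ltwo(0,\infty)$ and solves $-h''+\mu^2h=f$, where $|f(\rho)|\leq|(V\psi)(\pm\rho)|$. A particular solution is $h_1(\rho):=\int_0^\infty G(\rho,y)f(y)\,\de y$, with
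\[
G(\rho,y):=\begin{cases}-\mu^{-1}\sinh\big(\mu\max(y-\rho,0)\big)&\text{if }y\leq1/\mu,\\
(2\mu)^{-1}\e^{-\mu|\rho-y|}&\text{if }y>1/\mu.\end{cases}
\]
We have $\|G(\cdot,y)\|_{\ltwo(0,\infty)}\leq C\min(y,1/\mu)^{3/2}\leq C\omega(y)$, so that $\|h_1\|\lesssim\eta+\|Vu\|_{2+\delta}$ by (\ref{open}). The difference $h-h_1$ is a multiple of $\e^{-\mu\rho}$. After normalization, the functions $\e^{-\mu\rho}$ and $\e^{-\mu_\beta\rho}$ have scalar product $2\sqrt{\mu\mu_\beta}/(\mu+\mu_\beta)\geq(1-\theta)^{1/4}$. Consequently
\[
\|h\|\leq C\big|\big\<\sqrt{2\mu_\beta}\,\e^{-\mu_\beta\rho},h\big\>\big|+C\|h_1\| .
\]
Let $B$ project onto the span of the restrictions to $\{x>0\}$ and to $\{x<0\}$ of the functions $e_\beta\otimes\e^{-\mu_\beta|x|}$, $\nu_+\leq\nu_\beta\leq\nu_++1$. This projection does not depend on $\lambda$. Summing over the channels gives $\|u\|\lesssim\|B\psi\|+\eta+\|Vu\|_{2+\delta}$. We insert (\ref{Vu2}) and choose $R\lesssim1$ so large that the term in $\|u\|$ is absorbed by the left side.
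\end{proof}

Part (b) degenerates as $\lambda\nearrow\nu_+$, where a closed channel is about to open. There we shall use a trace formula, in which the eigenvalues and the lifetime matrix appear with the same sign. A related combination, of the eigenvalue count and the scattering phase, is estimated in \cite{CZ,Parnovski}. The required trace bounds are proved in the appendix.

\begin{Lemma}\label{traces}
There are $N=N(d)$ and $C$ such that, for all $E,R\geq1$:
\begin{enumerate}
\item[(a)] $\Tr F_RE^H((-\infty,E])F_R\leq CRE^N$. This also holds for $\kappa=2$.
\item[(b)] If $f\in C_0^\infty((-\infty,E))$, then $f(H)-f(H_0)$ is trace class and $|\Tr[f(H)-f(H_0)]|\leq CE^N\|f'\|_{\lone}$.
\end{enumerate}
\end{Lemma}

\begin{Proposition}\label{lifetime}
One has $\#\{j:\lambda_j\in I\}\lesssim1$ and $\int_I\sup_{r>0}\|D_r(\lambda)\|\,\de\lambda\lesssim1$.
\end{Proposition}

\begin{proof}
For $\lambda\in I\cap\Lambda$ let $m(\lambda)$ be the squared Hilbert-Schmidt norm of the map $a\mapsto u$. It is a continuous function of $\lambda$. Lemma \ref{pointwise}.(a) gives $\int|\<\psi^\as,u\>|\,\de x\leq\frac14\|u\|^2+C\nu_+^N\eta^2$. By (\ref{Dr}) it follows that
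\begin{equation}\label{positivity}
\sup_{r>0}\|D_r\|\lesssim m+k^{-2+\delta},\qquad\pi m\leq\Tr D+C\nu_+^Nk^{-2+\delta}.
\end{equation}
So it suffices to show $\mathfrak m(I)\lesssim1$ for the measure $\mathfrak m(J):=\int_Jm\,\de\lambda+\#\{j:\lambda_j\in J\}$.

(i) Square the inequality of Lemma \ref{pointwise}.(b), sum over an orthonormal basis of amplitudes and integrate over $I_\theta$. Add the same inequality for the eigenfunctions $\psi_j$ with $\lambda_j\in I_\theta$, for which $\|u\|=1$. By (\ref{local trace}) and Lemma \ref{traces}.(a),
\[
\mathfrak m(I_\theta)\lesssim\Tr B+\Tr F_RE^H(I)F_R+1\lesssim1,
\]
with constants depending on $\theta$. Thus $\mathfrak m(I_{1/2})\lesssim1$, and $\mathfrak m$ is finite on compact subsets of $I$.

(ii) Let $f\in C_0^\infty((\nu_-+|I|/4,\nu_+))$ satisfy $0\leq f\leq1$ and $\|f'\|_{\lone}\leq2$. By (\ref{local trace}) for $H$ and $H_0$, and the unitarity of $S(\lambda)$,
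\[
2\pi\Tr F_r[f(H)-f(H_0)]F_r=\int f\,\Tr\tau_r\,\de\lambda+2\pi\sum_jf(\lambda_j)\|F_r\psi_j\|^2 .
\]
Lemma \ref{on shell} gives $\|\tau_r-D_r\|\leq2k^{-2}$, and $\int fk^{-2}\,\de\lambda\leq\log4$ whatever the length of $I$. Replacing $\tau_r$ by $D_r$ therefore produces an error $\lesssim1$, uniformly in $r$. By (i) and (\ref{positivity}), we may then let $r\to\infty$ under the integral. Lemma \ref{traces}.(b) yields
\[
\int f\,\Tr D\,\de\lambda+2\pi\sum_jf(\lambda_j)\leq C\nu_+^N .
\]
By (\ref{positivity}), $\int f\,\de\mathfrak m\lesssim1$. Since $f$ can be chosen equal to $1$ on any compact subset of $I\setminus I_{1/2}$, we obtain $\mathfrak m(I\setminus I_{1/2})\lesssim1$.
\end{proof}

\subsection{Total variation of the $S$-matrix}

The source term $iUD$ in (\ref{Smith}) is now known to be integrable, but $K^{-2}$ is not integrable at $\nu_-$. The next lemma deals with this singularity: its bound does not depend on the coefficient $g$. The proof is given in the appendix.

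\begin{Lemma}\label{Riccati}
Let $\Gamma$ be an orthogonal projection in a Hilbert space $\K$ of dimension $n<\infty$, and let $g\geq0$ be continuous on an interval $J$. If $U$ is a $C^1$ family of unitary operators in $\K$ with $U'=g\,(\Gamma-U\Gamma U)+Y$ on $J$, then
\[
\int_Jg\,\|\Gamma-U\Gamma U\|\leq2\pi n+8n^2\int_J\|Y\| .
\]
\end{Lemma}

Several thresholds may lie very close to $\nu_-$, so we group the channels according to the scale of $k$. For $\lambda\in I$, let $\Gamma(\lambda)$ be the projection in $\H(\lambda)$ onto the channels with $\nu_--k^2\leq\nu_\alpha\leq\nu_-$. Note that $\Gamma(\lambda)=\Pi_{\nu_-}$ for $\lambda$ close to $\nu_-$.

\begin{Proposition}\label{variation}
One has $\displaystyle\int_I\big(k^{-2}\|\Gamma U-U^*\Gamma\|+\|S'\|+\|[K^{-2},S]\|\big)\,\de\lambda\lesssim1$.
\end{Proposition}

\begin{proof}
Put $Z:=K^{-2}-k^{-2}\Gamma$. This matrix is diagonal and vanishes in the channels with $\nu_\alpha=\nu_-$. In a channel with $s:=\nu_--\nu_\alpha>0$, the integral over $I$ of its absolute value is at most
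\[
\int_0^s\frac{\de t}{t+s}+\int_s^\infty\Big(\frac1t-\frac1{t+s}\Big)\de t=2\log2 .
\]
Hence $\int_I\|Z\|\lesssim1$. By (\ref{Smith}),
\[
U'=\frac1{4k^2}\,(\Gamma-U\Gamma U)+Y,\qquad Y:=iUD+\tfrac14(Z-UZU),
\]
and $\int_I\|Y\|\lesssim1$ by Proposition \ref{lifetime}. By the same proposition and (\ref{Weyl}), the eigenvalues of $H$ and the jumps of $\Gamma$ cut $I$ into $\lesssim1$ intervals. Applying Lemma \ref{Riccati} on each of them, we get $\int_Ik^{-2}\|\Gamma-U\Gamma U\|\lesssim1$. This bounds the first two terms, since $\|\Gamma U-U^*\Gamma\|=\|\Gamma-U\Gamma U\|$ and $\|S'\|=\|U'\|$.

For the third term let $A:=\Gamma U$. Then $U^*\Gamma U-\Gamma=A^*A-AA^*$ has norm at most $2\|A-A^*\|$. As $\sigma$ commutes with $K$,
\[
\|[K^{-2},S]\|=\|U^*K^{-2}U-K^{-2}\|\leq2k^{-2}\|\Gamma U-U^*\Gamma\|+2\|Z\| .\qedhere
\]
\end{proof}

\subsection{Existence theorems}

\begin{proof}[Proof of Theorem \ref{main}]
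On $\Lambda$ define
\[
w:=1+k^{-1}+\sup_{r>0}\|D_r\|+\|S'\|+\|[K^{-2},S]\| .
\]
This function is locally bounded by (\ref{positivity}) and Proposition \ref{Smith formula}. By (\ref{Weyl}), at most $CE^{(d-1)/2}$ intervals $I$ meet $(\nu_1,E)$, and $\nu_+\leq CE$ for each of them. Propositions \ref{lifetime} and \ref{variation} thus give $\int_{\nu_1}^Ew\leq CE^N$. This proves (a).

Suppose that $\int w|\varphi(\lambda)|^2\,\de\lambda<\infty$, and write $a=\varphi(\lambda)$. The expressions (\ref{norm as}) and (\ref{norm free}) are at most $2rk^{-1}|a|^2$. By (\ref{sojourn}) and (\ref{Dr}), the three sojourn times are finite. By dominated convergence, $\int\<a,(D_r-D)a\>\,\de\lambda\to0$. Lemma \ref{on shell} and (\ref{Smith}) then give, as $r\to\infty$,
\begin{align}
\tau_r(\varphi)=\<\varphi,\ew\varphi\>&+\tfrac12\int\im\big\<a,K^{-2}\cos(2Kr)Ua\big\>\,\de\lambda\label{expansion}\\
&-\tfrac14\int\big\<(S-1)a,\sigma K^{-2}\sin(2Kr)(S-1)a\big\>\,\de\lambda+o(1).\nonumber
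\end{align}
Assume in addition that $\varphi\in\dom(P^{-1})$. Since $|K^{-1}Sa|^2\leq|K^{-1}a|^2+w|a|^2$, we have $S\varphi\in\dom(P^{-1})$. The two integrals in (\ref{expansion}) are then combinations of matrix elements of $\e^{\pm2ir|P|}$ between fixed vectors of $\H$. They tend to zero because $|P|$ has purely absolutely continuous spectrum. This proves (b).

The last assertion follows from $\int w\lambda^{-2N}\,\de\lambda<\infty$ and from the local boundedness of $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Schwartz}]
The component of $\Psi_0(\lambda)\varphi(\lambda)$ along $e_\alpha$ is
\[
(8\pi)^{-1/2}k_\alpha^{-1}\big[\e^{-ik_\alpha x}\widehat\varphi_\alpha(-k_\alpha)+\e^{ik_\alpha x}\widehat\varphi_\alpha(k_\alpha)\big].
\]
If $\widehat\varphi_\alpha(0)\neq0$ for some $\alpha$, the integrand of $T_r^0(\varphi)$ in (\ref{sojourn}) is therefore at least $c(\lambda-\nu_\alpha)^{-1}$ just above $\nu_\alpha$, and $T_r^0(\varphi)=\infty$. Otherwise $|\widehat\varphi_\alpha(\xi)|\leq C_M|\xi|(\nu_\alpha+\xi^2)^{-M}$ for every $M$, uniformly in $\alpha$. By (\ref{Weyl}), this implies $\varphi\in\mathscr E_N$.
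\end{proof}

\begin{proof}[Proof of Theorem \ref{anomaly}]
The function $a=\varphi(\lambda)$ is bounded and has bounded support. Hence $\tau_r(\varphi)$ exists, (\ref{expansion}) holds, and only finitely many thresholds are involved. The first integral in (\ref{expansion}) is
\[
\sum_{\nu\in\T}\int_\nu^\infty\cos\big(2r\sqrt{\lambda-\nu}\big)\,\frac{\im\<a,\Pi_\nu Ua\>}{\lambda-\nu}\,\de\lambda .
\]
Each quotient is integrable by Proposition \ref{variation}, since $\Gamma=\Pi_\nu$ just above $\nu$. The sum tends to zero by the Riemann-Lebesgue lemma.

On a bounded interval, $S'$ is integrable and the complement of $\Lambda$ is finite (Propositions \ref{variation} and \ref{lifetime}). So $S$ has locally bounded variation. The limits $b_\nu$ therefore exist, and $g_\nu(\lambda):=\<(S-1)a,\sigma\Pi_\nu(S-1)a\>$ has bounded variation. By the Dirichlet-Jordan theorem, the second integral in (\ref{expansion}) satisfies
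\[
\sum_{\nu\in\T}2\int_0^\infty\frac{\sin2r\xi}\xi\,g_\nu(\nu+\xi^2)\,\de\xi\longrightarrow\pi\sum_{\nu\in\T}\<b_\nu,\sigma b_\nu\>.\qedhere
\]
\end{proof}

\section{Time delay in waveguides: the inverse-square case}\label{inverse square}

We now prove Theorem \ref{counterexample}. An attractive inverse-square tail creates infinitely many bound states below $\nu_2$, and a weak coupling to the first channel turns them into resonances. This mechanism is known from electron-hydrogen scattering \cite{GD}. We must show that the resonances outweigh a possible negative contribution, also of order $\log r$, from the energies above $\nu_2$.

\begin{proof}[Proof of Theorem \ref{counterexample}]
(i) \emph{The example.} Write $\nu:=\nu_2$ and $z:=\lambda-\nu$. Let $v(x):=-\frac54x^{-2}$ for $|x|\geq\ell$ and $v(x):=0$ otherwise. We take $\ell\geq1$ so large that $\sup|v|$ is less than the distance from $\nu$ to the next larger threshold. Choose a bounded real $X_1$ on $\Sigma$ and an even real $X_2\in C_0^\infty((-1,1))$ with
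\[
\<e_2,X_1e_1\>\neq0,\qquad\int X_2\,\de x=0,\qquad\int X_2(x)\cos\big(\sqrt{\nu-\nu_1}\,x\big)\,\de x\neq0 .
\]
Put $X:=X_1(x')X_2(x)$ and $V:=v+\varepsilon X$, with $\varepsilon>0$ small. Let $a:=(e_1,e_1)$ and $\varphi(\lambda):=\vartheta(z)a$, where $\vartheta\in C_0^\infty((-\varepsilon,\varepsilon))$, $0\leq\vartheta\leq1$ and $\vartheta=1$ near $0$. This state has the required form. The three sojourn times are finite by (\ref{sojourn}), (\ref{local trace}), (\ref{norm free}) and Lemma \ref{traces}.(a). Below, $|z|<\varepsilon$, $r\geq2\ell$, countably many values of $z$ are disregarded, and the constants $c,C>0$ do not depend on $\varepsilon$, $z$ or $r$.

(ii) \emph{The component at the threshold $\nu$.} Let $h:=P^2+v$ in $\ltwo(\R)$, $g_z(x):=(h-z-i0)^{-1}(x,0)$ and $M(z):=g_z(0)$. For $|x|\leq\ell$,
\[
g_z(x)=M(z)\cos(\sqrt z\,x)-\frac{\sin(\sqrt z\,|x|)}{2\sqrt z}.
\]
For even $f$ supported in $[-1,1]$, one checks by differentiation that
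\begin{equation}\label{Green}
\big((h-z-i0)^{-1}f\big)(x)=g_z(x)\int\cos(\sqrt z\,y)f(y)\,\de y-\int_{|x|}^\infty\frac{\sin\sqrt z(y-|x|)}{\sqrt z}\,f(y)\,\de y .
\end{equation}
Define $\Phi:\Pi_\nu\ltwo(\Sigma)\to F_1\H$ by $\Phi q:=F_1(q\otimes\cos\sqrt z\,x)$. On even functions,
\[
F_1(H_0+v-\lambda-i0)^{-1}F_1=A+M\Phi\Phi^*,\qquad\|A\|\leq C .
\]
Indeed, $\lambda-\nu_1$ stays in a compact subset of $(0,\infty)$, and for $\nu_\beta>\nu$ the numbers $\lambda-\nu_\beta$ stay uniformly below the spectrum of $h$.

Let $\psi:=\Psi(\lambda)a$, and let $\psi^0$ be the same function for $\varepsilon=0$. Both are even. On $[-1,1]$, $\psi^0$ equals $e_1\otimes\cos k_1x$ times a continuous nonvanishing function of $z$. With $f:=\varepsilon X\psi$, the resolvent equation gives $\psi=\psi^0-(H_0+v-\lambda-i0)^{-1}f$. Put $q:=\Phi^*f$. By (\ref{Green}),
\begin{equation}\label{tail}
\Pi_\nu\psi(x)=-g_z(x)\,q\qquad\text{for }|x|\geq1 .
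\end{equation}
Moreover $f=Y(F_1\psi^0-M\Phi q)$, where $Y:=(1+\varepsilon XA)^{-1}\varepsilon X=\varepsilon X+O(\varepsilon^2)$. Thus
\begin{equation}\label{q}
(1+M\zeta)\,q=\gamma,\qquad\zeta:=\Phi^*Y\Phi,\quad\gamma:=\Phi^*YF_1\psi^0 .
\end{equation}
The conditions on $X_1$ and $X_2$, together with $|z|<\varepsilon$, give $\|\zeta\|\leq C\varepsilon^2$ and $c\varepsilon\leq|\gamma|\leq C\varepsilon$ for small $\varepsilon$.

(iii) \emph{Open channels.} We bound (\ref{density}) from below channel by channel. Let $j(s)$ be the multiple of $\sqrt s\,H^{(1)}_i(s)$ (a Hankel function) which is asymptotic to $\e^{is}$. It solves $-j''-\frac54s^{-2}j=j$, and
\[
j(s)=\e^{is}\big(1-\tfrac{5i}{8s}+O(s^{-2})\big)\quad(s\to\infty),\qquad|j(s)|+s|j'(s)|=O(s^{1/2})\quad(s\to0).
\]
So $|j|^2-1$ is bounded and integrable on $(0,\infty)$, and $j^2$ has a bounded primitive. For $\rho\geq\ell$, the first channel of $(\psi(\rho),\psi(-\rho))$ is given by (\ref{as}) with $\e^{ik_1\rho}$ and $\e^{-ik_1\rho}$ replaced by $j(k_1\rho)$ and its conjugate. By (\ref{norm free}), the terms linear in $r$ cancel, and this channel contributes at least $-C$ to (\ref{density}).

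Let $z=k^2>0$. Then $g_z(x)=c_z\,j(k|x|)$ for $|x|\geq\ell$. The Cauchy data at $\ell$ give $|M|\leq C|c_z|k^{1/2}$. The constancy of $\im(\overline{g_z}g_z')$ on $(0,\infty)$ gives $\im M=2k|c_z|^2$. Hence $k|c_z|^2\leq C$ and $|M|\leq C$, and (\ref{q}) implies $|q|\leq C\varepsilon$. By (\ref{tail}), the outgoing amplitude $b:=\Pi_\nu Ua$ satisfies $|b|^2=8\pi k|c_z|^2|q|^2\leq C\varepsilon^2$. The channels with threshold $\nu$ thus contribute at least
\[
\frac{|b|^2}{2k}\Big(\int_\ell^r|j(k\rho)|^2\,\de\rho-r-\frac{|\sin2kr|}{2k}\Big)\geq-C\varepsilon^2k^{-1}\min(r,1/k).
\]
After integration against $\vartheta(z)^2\,\de z$ over $z>0$, this is at least $-C\varepsilon^2\log r$.

(iv) \emph{Closed channels.} Their contribution to (\ref{density}) is nonnegative. Let $z=-\mu^2<0$. For $|x|\geq\ell$ we have $g_z(x)=c_z\,y(\mu|x|)$, where $y(s):=\sqrt s\,\mathrm K_i(s)$ and $\mathrm K_i$ is the Macdonald function. The function $y$ decays exponentially at infinity. Near $0$ it has the differentiable expansion
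\[
y(s)=c_0\sqrt s\,\big(\sin(\log s+s_0)+O(s^2)\big),\qquad c_0\neq0,\quad s_0\in\R .
\]
It follows that $\|g_z\|^2\leq C|c_z|^2/\mu$. If $1/r\leq\mu\leq1/(2\ell)$, then
\[
\int_\ell^r|g_z|^2\,\de x\geq\frac{|c_z|^2}\mu\int_{1/2}^1y(s)^2\,\de s\geq c\|g_z\|^2=cM'(z).
\]
By (\ref{tail}) and (\ref{q}), for such $\mu$ the channels with threshold $\nu$ contribute at least
\begin{equation}\label{resonance}
c\,\frac{\varepsilon^2M'(z)}{1+\varepsilon^4M(z)^2}\,.
\end{equation}
Between two consecutive poles, $M$ increases from $-\infty$ to $+\infty$. The integral of (\ref{resonance}) over such an interval equals $c\pi$, independently of $\varepsilon$.

The poles of $M$ are the eigenvalues of $h$ with even eigenfunction. They are given by $y'(s)=y(s)\tanh s$ with $s=\mu\ell$, that is, by
\[
\tfrac12\sin(\log s+s_0)+\cos(\log s+s_0)+O(s^2)=0 .
\]
For small $s$, this equation has a root in each interval of length $2\pi$ of the variable $\log s$. Choose $\mu_\varepsilon\in(0,1/(2\ell))$ with $\vartheta=1$ on $[-\mu_\varepsilon^2,0]$. Then there are at least $c\log r-C_\varepsilon$ poles with $1/r\leq\mu\leq\mu_\varepsilon$. Together with (iii) this gives
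\[
\tau_r(\varphi)\geq(c-C\varepsilon^2)\log r-C_\varepsilon ,
\]
and it remains to fix $\varepsilon$ small enough.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{traces}]
(a) Let $\kappa\geq2$. By (\ref{V bound}), $V\<Q\>^2\<P\>^{-1}$ is bounded. The operator $\<P\>\<Q\>^{-2}\<P\>^{-3}$ is trace class in $\ltwo(\R)$, and $\Tr\e^{-sL}\leq Cs^{-(d-1)/2}$. Hence
\[
\|V\e^{-sH_0}\|\leq Cs^{-1/2},\qquad\|V\e^{-sH_0}\|_{\rm tr}\leq Cs^{-N}\qquad(0<s\leq1),
\]
with $N=(d+2)/2$. For $0<t\leq1$ consider the Dyson series
\[
\e^{-tH}-\e^{-tH_0}=\sum_{n\geq1}(-1)^n\int_{s_0+\dots+s_n=t}\e^{-s_0H_0}V\e^{-s_1H_0}\cdots V\e^{-s_nH_0}\,\de s_1\cdots\de s_n .
\]
We use the trace norm for the factor with the largest $s_j$, passing to the adjoint if $j=0$, and the operator norm for the others. The integrand then has trace norm at most $C^n((n+1)/t)^N\prod_js_j^{-1/2}$. The integral of $\prod_js_j^{-1/2}$ is at most $C^n(n!)^{-1/2}$. Thus $\|\e^{-tH}-\e^{-tH_0}\|_{\rm tr}\leq Ct^{-N}$. The claim follows from $\Tr F_R\e^{-tH_0}F_R\leq CRt^{-d/2}$ and $E^H((-\infty,E])\leq\e^{1-H/E}$.

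(b) (i) Let $\Pi^{(m)}$ be the projection onto the first $m$ channels and $H_m:=H_0+\Pi^{(m)}V\Pi^{(m)}$. Since $\Pi^{(m)}$ commutes with $H_0$ and tends strongly to $1$, dominated convergence in the Dyson series gives $\|\e^{-H_m}-\e^{-H}\|_{\rm tr}\to0$. We can write $f(s)=\tilde f(\e^{-s})$ with $\tilde f\in C_0^\infty(\R)$, and such functions are Lipschitz for the trace norm. Hence $f(H)-f(H_0)$ is trace class and $\|f(H_m)-f(H)\|_{\rm tr}\to0$. It is therefore enough to prove the bound for $H_m$, uniformly in $m$.

(ii) The Sobolev inequality on unit intervals gives $\sum_n\|h\|^2_{\mathsf L^4(n,n+1)}\leq C\|\<P\>^{1/4}h\|^2$. With Assumption \ref{assumption}, this yields the form inequality $|V|\leq G^*G$, where $G:=C\<P\>^{1/4}\<Q\>^{-\kappa/2}$. So
\[
H_0-G^*G\leq H_m\leq H_0+G^*G\qquad\text{in }\Pi^{(m)}\H .
\]
Since $G\<P\>^{-1}$ is Hilbert-Schmidt in $\ltwo(\R)$, the resolvents of these operators differ from that of $H_0$ by trace class operators. For such semibounded pairs there is a spectral shift function $\xi$ which vanishes below the spectra, satisfies $\Tr[f(A)-f(A_0)]=\int f'\,\xi(\cdot\,;A,A_0)$, and is nondecreasing in $A$ \cite[Chap.~8]{Yafaev}. With $\xi_\pm:=\xi(\cdot\,;P^2\pm G^*G,P^2)$, separation of variables gives
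\[
\sum_{\alpha\leq m}\xi_-(\lambda-\nu_\alpha)\leq\xi(\lambda;H_m,H_0)\leq\sum_{\alpha\leq m}\xi_+(\lambda-\nu_\alpha).
\]
The functions $\xi_\pm$ vanish near $-\infty$. By (\ref{Weyl}), it remains to show that they are bounded.

(iii) Let $T:=G(P^2-s-i0)^{-1}G^*$, and let $n_\pm(A)$ be the number of eigenvalues of $\pm A$ larger than $1$. Pushnitski's formula \cite[Thm.~1.2]{Pushnitski} applies because $P^2$ is semibounded and $G\<P\>^{-1}$ is Hilbert-Schmidt. It states that, for almost all $s$,
\[
\pm\xi_\pm(s)=\int_\R n_\mp(\re T+t\im T)\,\frac{\de t}{\pi(1+t^2)}\,.
\]
The rank of $\im T$ is at most $2$. With $p:=\sqrt{s+i0}$, the kernel of the free resolvent is the sum of the rank-one kernel $\frac i{2p}\e^{ip|x|}\e^{ip|y|}$ and of
\[
R(x,y):=\tfrac i{2p}\big(\e^{ip|x-y|}-\e^{ip(|x|+|y|)}\big).
\]
One has $|R|\leq\min(|x|,|y|)\leq|xy|^{1/2}$ and $|\partial_xR|,|\partial_yR|\leq1$. Since $\kappa>2$, the function $\<x\>^{-\kappa/2}R(x,y)\<y\>^{-\kappa/2}$ and its gradient are bounded in $\ltwo(\R^2)$, uniformly in $s$. Hence $\|GRG^*\|_{\rm HS}\leq C$. The operator $\re T+t\im T$ differs from $\re(GRG^*)$ by an operator of rank at most $4$, and so $|\xi_\pm|\leq C^2+4$.
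\end{proof}

\begin{proof}[Proof of Lemma \ref{Riccati}]
We use the classical linearization of the Riccati equation and follow the graph of $U$ in Pl\"ucker coordinates. Let $A$ be an invertible solution of $A'=g\Gamma UA$, and put $B:=UA$. Then
\[
A'=g\Gamma B,\qquad B'=g\Gamma A+YA .
\]
Let $\{f_i\}$ be an orthonormal basis of $\K$, and let $p\in\bigwedge^n(\K\oplus\K)$ be the exterior product of the vectors $(Af_i,Bf_i)$. It never vanishes and satisfies $p'=(g\mathcal N+\mathcal Y)p$. Here $\|\mathcal Y\|\leq n\|Y\|$, and $\mathcal N$ is the derivation induced by $\left(\begin{smallmatrix}0&\Gamma\\\Gamma&0\end{smallmatrix}\right)$. The operator $\mathcal N$ is selfadjoint, with spectrum in $\{-n,\dots,n\}$. If $E_j$ denotes its spectral projection for $(j,\infty)$, then $\mathcal N=-n+\sum_{j=-n}^{n-1}E_j$.

The functions $x_j:=\|(1-E_j)p\|$ and $y_j:=\|E_jp\|$ are locally Lipschitz, and almost everywhere
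\[
x_j'\leq gj\,x_j+\|\mathcal Y\|\|p\|,\qquad y_j'\geq g(j+1)\,y_j-\|\mathcal Y\|\|p\| .
\]
So the angle $\theta_j:=\arg(x_j+iy_j)$ satisfies $\theta_j'\geq g\,x_jy_j/\|p\|^2-2\|\mathcal Y\|$. As it stays in $[0,\pi/2]$, we get
\[
\int_Jg\,\frac{x_jy_j}{\|p\|^2}\leq\frac\pi2+2n\int_J\|Y\| .
\]
The distance from $E_jp$ to the line $\mathbb Cp$ is $x_jy_j/\|p\|$. Summing over $j$ therefore gives
\[
\int_Jg\,\frac{\operatorname{dist}(\mathcal Np,\mathbb Cp)}{\|p\|}\leq\pi n+4n^2\int_J\|Y\| .
\]
Finally, $\operatorname{dist}(\mathcal Np,\mathbb Cp)/\|p\|$ is the Hilbert-Schmidt norm of the block of $\left(\begin{smallmatrix}0&\Gamma\\\Gamma&0\end{smallmatrix}\right)$ which maps the graph of $U$ to its orthogonal complement. In the orthonormal bases $2^{-1/2}(f_i,Uf_i)$ and $2^{-1/2}(-U^*f_i,f_i)$ of these two spaces, that block is $\frac12(\Gamma-U\Gamma U)$. This proves the claim.
\end{proof}

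\begin{thebibliography}{99}

\bibitem{ACS} W.~O. Amrein, M.~B. Cibils and K.~B. Sinha, \emph{Configuration space properties of the $S$-matrix and time delay in potential scattering}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{47} (1987), 367--382.

\bibitem{AJ} W.~O. Amrein and Ph. Jacquet, \emph{Time delay for one-dimensional quantum systems with steplike potentials}, Phys. Rev. A \textbf{75} (2007), 022106.

\bibitem{CZ} T. Christiansen and M. Zworski, \emph{Spectral asymptotics for manifolds with cylindrical ends}, Ann. Inst. Fourier \textbf{45} (1995), 251--263.

\bibitem{GD} M. Gailitis and R. Damburg, \emph{The influence of close coupling on the threshold behaviour of cross sections of electron-hydrogen scattering}, Proc. Phys. Soc. \textbf{82} (1963), 192--200.

\bibitem{Kuroda} S.~T. Kuroda, \emph{Scattering theory for differential operators. I. Operator theory}, J. Math. Soc. Japan \textbf{25} (1973), 75--104.

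\bibitem{Martin} Ph.~A. Martin, \emph{Time delay of quantum scattering processes}, Acta Phys. Austriaca Suppl. \textbf{23} (1981), 157--208.

\bibitem{MSA} A. Mohapatra, K.~B. Sinha and W.~O. Amrein, \emph{Configuration space properties of the scattering operator and time delay for potentials decaying like $|x|^{-\alpha}$, $\alpha>1$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{57} (1992), 89--113.

\bibitem{MS} W. M\"uller and A. Strohmaier, \emph{Scattering at low energies on manifolds with cylindrical ends and stable systoles}, Geom. Funct. Anal. \textbf{20} (2010), 741--778.

\bibitem{Parnovski} L.~B. Parnovski, \emph{Spectral asymptotics of the Laplace operator on manifolds with cylindrical ends}, Internat. J. Math. \textbf{6} (1995), 911--920.

\bibitem{Pushnitski} A.~B. Pushnitski, \emph{Representation for the spectral shift function for perturbations of a definite sign}, St. Petersburg Math. J. \textbf{9} (1998), 1181--1194.

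\bibitem{RT12} S. Richard and R. Tiedra de Aldecoa, \emph{Time delay is a common feature of quantum scattering theory}, J. Math. Anal. Appl. \textbf{387} (2012), 618--629.

\bibitem{RT13} S. Richard and R. Tiedra de Aldecoa, \emph{Spectral analysis and time-dependent scattering theory on manifolds with asymptotically cylindrical ends}, Rev. Math. Phys. \textbf{25} (2013), 1350003.

\bibitem{RT16} S. Richard and R. Tiedra de Aldecoa, \emph{Resolvent expansions and continuity of the scattering matrix at embedded thresholds: the case of quantum waveguides}, Bull. Soc. Math. France \textbf{144} (2016), 251--277.

\bibitem{Sassoli} M. Sassoli de Bianchi, \emph{Levinson's theorem, zero-energy resonances, and time delay in one-dimensional scattering systems}, J. Math. Phys. \textbf{35} (1994), 2719--2733.

\bibitem{Smith} F.~T. Smith, \emph{Lifetime matrix in collision theory}, Phys. Rev. \textbf{118} (1960), 349--356.

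\bibitem{Tiedra} R. Tiedra de Aldecoa, \emph{Time delay and short-range scattering in quantum waveguides}, Ann. Henri Poincar\'e \textbf{7} (2006), 105--124; arXiv:math-ph/0504037.

\bibitem{Wigner} E.~P. Wigner, \emph{Lower limit for the energy derivative of the scattering phase shift}, Phys. Rev. \textbf{98} (1955), 145--147.

\bibitem{Yafaev} D.~R. Yafaev, \emph{Mathematical scattering theory. General theory}, Transl. Math. Monogr. 105, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
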